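# The largest energy exchange and the limit of satellite capture in a sun-planet-binary system

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper determines how much energy one member of a binary can lose during a deep passage by a planet. The binary is light compared with the planet and has any mass ratio, eccentricity and orientation. Let β be the ratio of its tidal radius to the perigee radius. Firstly, an analytic expression for the energy exchange is derived. It has no fitted parameter, and its error is proved to be O(β) in the standard energy unit, uniformly over all binaries. Secondly, the infall of a face-on binary is solved exactly with Airy functions. Thirdly, the largest exchange is proved to be $(K+o(1))\beta^{3/2}$ as β → ∞, with an explicit constant $K\approx2.93$. Circular binaries alone reach $1.63\,\beta^{3/2}$. The exchange is therefore unbounded, although numerical surveys have reported a maximum of about 27. For the strongest encounters the relative error of the expression is $O(\beta^{-1/2})$. Finally, we obtain the sharp asymptotic boundary of the capture region.

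**Key words**: binary; satellite capture; energy exchange; tidal disruption; Airy functions

## 1 Introduction

A binary that passes close to a massive body can leave one member bound to that body (Hills 1988). This process has been proposed as the origin of Triton (Agnor and Hamilton 2006) and has been examined for other irregular satellites (Philpott et al. 2010; Quillen et al. 2012). Capture requires the energy lost by one member to exceed the energy with which it arrives. The largest possible exchange therefore fixes the boundary of the capture region.

Let the members $A$ and $B$ have total mass $M_b=M_A+M_B$ and semi-major axis $a$. Let the planet have mass $M_P$, and let $r_p$ be the perigee radius. The tidal radius, the penetration factor and the unit of specific energy of $A$ are

$$r_t=a\left(\frac{M_P}{M_b}\right)^{1/3},\qquad \beta=\frac{r_t}{r_p},\qquad E_0=\frac{GM_B}{a}\left(\frac{M_P}{M_b}\right)^{1/3}.$$

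Gong and Li (2018) treated a planar circular binary with $M_A\ll M_B$ and assumed that it breaks instantaneously at perigee. For a nearly parabolic approach, their change of the energy integral is

$$\delta C/E_0\approx-2\sqrt2\,\beta^{1/2}\sin\theta_t\sin\delta\theta. \tag{1}$$

Here $\theta_t$ is the binary phase, and $\delta\theta=0.3571\pi$ is fitted to integrations. They report errors below 25% for β near 1.

Sari et al. (2010) reduced the encounter to a parabolic Hill problem and argued that the exchange stays finite as β → ∞. For coplanar circular binaries they found a numerical maximum of $27.3E_0$, near β = 10. Kobayashi et al. (2012) extended the model to other conics and associated this peak with a close approach of the members. Brown et al. (2018) sampled all orientations and again quoted a maximum of about 27. Yu and Lai (2024) found collisions near pericentre and a long energy tail in deep encounters. González-Servín et al. (2026) used an estimate of the maximum that is linear in β. These maxima are numerical or heuristic.

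The mechanism studied here has a precedent in the tidal disruption of stars. A star collapses toward its orbital plane at a speed proportional to β (Carter and Luminet 1983). Stone et al. (2013) asked whether pressure can turn this motion into orbital energy, and found the effect small in deep encounters. In a binary, one gravitational deflection can turn all of it along the orbit.

The objective of this paper is to replace (1) by an expression with a proved error, and to find the true maximum. The deflection formula that we use is classical (Öpik 1976). We prove that it accounts for the entire encounter up to O(β), and we determine the sharp exponent and constant of the maximum.

## 2 Spatial four-body problem

The planet moves around the sun on a circle with angular velocity $\boldsymbol\Omega$. In planet-centred non-rotating axes, the model of Gong and Li (2018) is

$$\ddot{\mathbf r}_A=-\frac{GM_P\mathbf r_A}{r_A^3}-\frac{GM_B(\mathbf r_A-\mathbf r_B)}{|\mathbf r_A-\mathbf r_B|^3}+\Omega^2(3\mathbf n_S\mathbf n_S^T-1)\mathbf r_A, \tag{2}$$

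with the analogous equation for $B$. The unit vector $\mathbf n_S$ lies along the sun-planet line. The energy integral is

$$C_A=\tfrac12|\dot{\mathbf r}_A|^2-\frac{GM_P}{r_A}-\boldsymbol\Omega\cdot(\mathbf r_A\times\dot{\mathbf r}_A)-\tfrac12\Omega^2\left[3(\mathbf n_S\cdot\mathbf r_A)^2-r_A^2\right].$$

Its value at the collinear Lagrange points is $C_1=-3GM_P/(2r_H)$, where $r_H$ is the planet's Hill radius. Following Gong and Li, we count $A$ as captured if it has separated from $B$ and lies in the planet's lobe with $C_A<C_1$.

Write the centre of mass as $r_t\mathbf R$ and the separation as $\mathbf r_A-\mathbf r_B=a\mathbf r$. Take $(a^3/GM_b)^{1/2}$ as the unit of time, and put $\mathbf V=\dot{\mathbf R}$ and $\mathbf w=\dot{\mathbf r}$. Let $M_b/M_P$ and $r_t/r_H$ tend to zero with $M_A/M_B$ fixed. On bounded time intervals, Taylor expansion of (2) gives $\ddot{\mathbf R}=-\mathbf R/R^3$ and

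$$\ddot{\mathbf r}=-\frac{\mathbf r}{r^3}+T\mathbf r,\qquad T=\frac{3\hat{\mathbf R}\hat{\mathbf R}^T-1}{R^3}, \tag{3}$$

$$C_A=C_0+E_0\,(I+o(1)),\qquad I=\mathbf V\cdot\mathbf w+\frac{\mathbf R\cdot\mathbf r}{R^3}. \tag{4}$$

Here $C_0$ is the initial energy integral of the centre of mass. Since $E_0\ll GM_P/r_t$, the orbits relevant to capture become parabolic. Equation (3) is then that of Sari et al. (2010), and $I$ is their dimensionless energy. We study this problem until Section 5.3.

Put $k=(2/\beta)^{1/2}$, $dt=R\,d\sigma$ and $s=(k^2+\sigma^2)^{1/2}$. The parabola is

$$\mathbf R=(X,Y,0)=\left(\tfrac12(k^2-\sigma^2),\,k\sigma,\,0\right),\qquad R=\tfrac12s^2,\qquad V=2/s.$$

We use the frame $\mathbf i_1=(-\sigma,k,0)/s$, $\mathbf i_2=(k,\sigma,0)/s$, $\mathbf i_3=(0,0,1)$, and write

$$\mathbf r=\tau\mathbf V+s\xi\,\mathbf i_2+z\,\mathbf i_3 .$$

A prime on a dynamical variable denotes $d/d\sigma$. We differentiate $I$, substitute this decomposition in $I$, and project (3) on $\mathbf i_2$ using $\ddot{\mathbf V}=T\mathbf V$. The three results are

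$$I'=-\frac{2\tau}{r^3},\qquad \tau'=\tfrac12R^2I-k\xi,\qquad \xi''=\tfrac12kI-\frac{R^2\xi}{r^3}. \tag{5}$$

For the vertical motion, put $z=P\sigma+QX$ and $z'=P-Q\sigma$. Then

$$(P,kQ)=w_3(X,-Y)+\frac zR(\sigma,k),\qquad (P',kQ')=-\frac{Rz}{r^3}(X,-Y). \tag{6}$$

We denote the length of $(P,kQ)$ by $j$.

The mutual orbit has energy $H=\frac12w^2-1/r$, angular momentum $\boldsymbol\ell=\mathbf r\times\mathbf w$ and eccentricity vector $\mathbf e=\mathbf w\times\boldsymbol\ell-\mathbf r/r$. With $\mathcal H=H-\frac12\mathbf r\cdot T\mathbf r$, we have

$$\dot{\mathcal H}=-\tfrac12\mathbf r\cdot\dot T\mathbf r,\qquad \dot{\boldsymbol\ell}=\mathbf r\times T\mathbf r,\qquad \dot{\mathbf e}=T\mathbf r\times\boldsymbol\ell+\mathbf w\times\dot{\boldsymbol\ell}. \tag{7}$$

Collisions are continued by Kustaanheimo-Stiefel regularization (Stiefel and Scheifele 1971). Solutions then depend continuously on data and parameters, and states with bounded $r$ and $H$ form a relatively compact set.

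An *incoming binary* is a solution with $H\to-1/2$ as $t\to-\infty$. It is *circular* if also $\mathbf e\to0$. While $r\le3$, (7) gives $\mathcal H'=O(s^{-7})$ and $\boldsymbol\ell',\mathbf e'=O(s^{-4})$. Also $r\le1/|H|$ when $H<0$. Hence there is an absolute constant $\sigma_e$ such that

$$r\le3<R,\qquad H=-\tfrac12+O(s^{-6})\qquad(\sigma\le-\sigma_e). \tag{8}$$

The same integrable bounds apply backward in time to nearby solutions. Thus the limits of $H$, $\boldsymbol\ell$ and $\mathbf e$ at $-\infty$ depend continuously on the data and on $k\ge0$.

Unless stated otherwise, the constants in $O(\cdot)$ and $\lesssim$ are absolute.

## 3 Disruption of the binary

Let $\mathcal B$ be the ball $r\le R$, whose radius is $3^{1/3}$ Hill radii of the binary. A *passage* is a maximal time interval spent in $\mathcal B$. An *arc* is an excursion outside $\mathcal B$ that ends in a return. The binary is *disrupted* if it eventually stays outside $\mathcal B$.

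Let $\underline s=s$ for $\sigma\le0$ and $\underline s=k$ for $\sigma\ge0$. Put $\Lambda=s/\underline s$, which is nondecreasing. Outside $\mathcal B$, (5) and (6) give

$$|I'|\le4s^{-3},\qquad |\xi''-\tfrac12kI|\le1/s,\qquad |j'|\le1. \tag{9}$$

Because $\int_{-\infty}^\sigma s^{-3}d\sigma\le2\underline s^{-2}$, any one stay outside $\mathcal B$ changes $I$ by $O(k^{-2})=O(\beta)$. In particular, a disrupted binary has a final exchange $I_\infty=\lim I$.

### 3.1 Fast passages

When $H>0$, put $u=(2H)^{1/2}$ and $J=Ru$. We call a passage *fast* if $\nu=su\ge\nu_0$ at some instant of it, and *slow* otherwise. The large constant $\nu_0$ and a small constant $\alpha\le1/8$ are fixed as follows.

Equation (3) is unchanged when σ and $k$ are multiplied by a factor and $\mathbf r$ by its square. We may therefore take $s=1$ at the chosen instant. Consider the σ-window of half-width $4\alpha$ about it. As long as $\mathcal H\le\nu^2$ and $r\le\nu$, the speed outside $\mathcal B$ is $O(\nu)$. By (7),

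$$r=O(1+\alpha\nu),\qquad \mathcal H=\tfrac12\nu^2+O\big((1+\alpha\nu)^2\big).$$

For small α and large $\nu_0$, the assumed bounds persist through the window. The identity

$$\frac{d^2(r^2)}{dt^2}=4\mathcal H+\frac2r+4\,\mathbf r\cdot T\mathbf r$$

then shows that $r^2$ and $r^2-R^2$ both have second derivative at least $3\nu^2/2$. So the window contains exactly one passage, of length $O(1/\nu)$.

We now undo the scaling. A fast passage lasts $O(s/\nu)$ in σ, and during it $H$ changes by $O(s^{-2})$ and $J$ by $O(s)$. If the least separation $d$ in the passage occurs at $t_1$, then

$$r^2\ge d^2+\tfrac12u^2(t-t_1)^2,\qquad\text{so that}\qquad \int_{r\ge r_*}\frac{dt}{r^2}\lesssim\frac1{u\,r_*}\quad(r_*>0). \tag{10}$$

For an arc $[\sigma_a,\sigma_b]$, put $\Delta=\sigma_b-\sigma_a$ and $S=\max(s_a,s_b)$. The window also shows that an arc adjacent to a fast passage has $\Delta\ge\alpha S$. The initial passage in (8) is infinitely long, so it is slow.

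### 3.2 Arcs between passages

The return to $\mathcal B$ restricts the motion in the orbital plane. Consider an arc with $\Delta\ge\alpha S$, and put $L=\Lambda_b+\ln(2S/s_b)$. Direct integration over the arc gives

$$\int\Big(\frac1s+\frac k{\underline s^2}\Big)d\sigma\lesssim L,\qquad \int R^2d\sigma\gtrsim\Delta S^4,\qquad \int\frac{R^2}{\underline s^2}\,d\sigma\lesssim\Delta(S^2+s_b^2\Lambda_b^2).$$

We also have $k\Lambda_b\le s_b$ and $kL\lesssim S$.

By (9), $I=I_a+O(\underline s^{-2})$. Write

$$\xi=\xi_{\rm lin}+\tfrac14kI_a(\sigma-\sigma_a)(\sigma-\sigma_b)+\xi_{\rm err},$$

where $\xi_{\rm lin}$ interpolates the end values linearly. The remainder vanishes at both ends, so (9) gives $|\xi_{\rm err}'|\lesssim L$ and $|\xi_{\rm err}|\lesssim\Delta L$. At both ends $|\xi|\le S/2$ and $|\tau|\le S^3/4$. Integrating the second equation of (5) therefore yields

$$|I_a|\left(\tfrac12\int R^2d\sigma+\frac{k^2\Delta^3}{24}\right)\lesssim\Delta(S^2+s_b^2\Lambda_b^2).$$

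Both terms in the bracket are positive. Hence, on the whole arc,

$$|I|\lesssim\underline s^{-2}+s_b^2\Lambda_b^2S^{-4}\lesssim\underline s_b^{-2}\le k^{-2},\qquad |\xi'|\lesssim L. \tag{11}$$

In $\mathcal B$ we have $w_1=sI/2+O(1/s)$ and $w_2=2\xi'/s+O(1/s)$. Together with (6) and (11), this shows that at the entry to a fast passage

$$J_b\le j_b+O\big(s_b\Lambda_b^2+s_b\ln(2S/s_b)\big). \tag{12}$$

## 4 Capture mechanism

### 4.1 Analytic derivation

Consider a fast passage, scaled again so that $s=1$. Let $\mathbf n$ be the direction of $\mathbf r$ at the least separation. For a collision, take $\mathbf n=\mathbf e$. We show that the velocity change across the passage is

$$\mathbf w_{\rm out}-\mathbf w_{\rm in}=-\frac{2u\,\mathbf n}{1+du^2}+O(1). \tag{13}$$

By (10), the part of the passage with $r\ge1/\nu$ changes $\mathbf w$ by $O(1)$. If $d\ge1/\nu$, the first term on the right of (13) is also $O(1)$, and (13) holds.

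Suppose that $d<1/\nu$. The part with $r\le1/\nu$ lasts $O(\nu^{-2})$, and $rw=O(1)$ there. By (7), each of $\mathbf e$, $u$ and $u\boldsymbol\ell$ changes by $O(\nu^{-3})$ in this part. The asymptotic velocities of the osculating hyperbola are

$$\mathbf w_\pm=\frac u{e^2}\left(\mp\mathbf e+u\boldsymbol\ell\times\mathbf e\right).$$

Since $e^2=1+u^2\ell^2$, they change by $O(\nu^{-2})$. At $r=1/\nu$ the actual velocity differs from the corresponding asymptotic velocity by $O(1)$, because (10) also holds on a Kepler hyperbola. At the least separation, $\mathbf e=(1+du^2)\mathbf n$. This proves (13).

During the passage $I=\mathbf V\cdot\mathbf w+O(1)$, and $\mathbf V$ changes by $O(1/\nu)$. In the original scale, $I$ therefore jumps by $-2u\,\mathbf V\cdot\mathbf n/(1+du^2)+O(s^{-2})$.

Now take the last passage of a disrupted binary. If it is fast, (11) gives $I=O(\beta)$ at its entry. If it is slow, then $I$ at its exit is $O(s^{-2})$, and so is $uV$ whenever $u$ is defined. After the exit, $I$ changes by $O(\beta)$. We have obtained the following expression.

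**Theorem 1.** *For every β > 0 and every disrupted incoming binary,*

$$I_\infty=-2uV\sin\theta\,\sin\delta+O(\beta),\qquad \sin\theta=\mathbf i_1\cdot\mathbf n,\qquad \sin\delta=\frac1{1+du^2}. \tag{14}$$

*All quantities are taken at the least separation of the last return to $\mathcal B$. The first term is omitted if there is no return or if $H\le0$ there.*

Expression (14) has the form of (1). The fitted angle is replaced by half the deflection angle, and the initial orbital speed of the binary is replaced by $u$. The size of $u$ is decided during the infall.

### 4.2 Exact solution for a face-on binary

In the limit $k=0$, put $\mathbf r=\sigma\mathbf p$ for $\sigma<0$, with $\mathbf p=(\chi,\xi,\eta)$ and $\rho=|\mathbf p|$. Equation (3) becomes

$$\mathbf p''=-\frac{|\sigma|}4\frac{\mathbf p}{\rho^3}+\frac{6\chi}{\sigma^2}(1,0,0). \tag{15}$$

A binary is *face-on* if $\chi\equiv0$. Brown et al. (2018) noted that such binaries exchange no energy in the radial limit. For them, (15) is a Kepler problem whose mass decreases linearly. Its rectilinear case is a known solvable Emden-Fowler equation (Polyanin and Zaitsev 2003). The planar case can be solved by the Levi-Civita substitution.

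Let ψ be a complex solution of $\psi_{xx}=x\psi$, and set

$$p=\xi+i\eta=\psi^2,\qquad \sigma=-2\left(|\psi_x|^2-x|\psi|^2\right). \tag{16}$$

Then $d\sigma/dx=2|\psi|^2$, $p'=\psi_x/\bar\psi$ and $p''=\sigma p/(4\rho^3)$, as required. Write $\psi=c_+(\mathrm{Bi}+i\mathrm{Ai})+c_-(\mathrm{Bi}-i\mathrm{Ai})$. As $x\to-\infty$, $\mathrm{Bi}\pm i\mathrm{Ai}\sim\pi^{-1/2}|x|^{-1/4}e^{\pm i\phi}$, where $\phi=\frac23|x|^{3/2}+\frac\pi4$. Thus $\mathbf r$ tends to a Kepler ellipse, whose dimensionless semi-major axis $\bar a$ and eccentricity vector are given by

$$\sqrt{\bar a}=\frac2\pi\left(|c_+|^2+|c_-|^2\right),\qquad \mathbf e=\frac{2c_+c_-}{|c_+|^2+|c_-|^2}. \tag{17}$$

The terminal data $(p(0),p'(0))$ with $p(0)\ne0$ and the pair $(c_+,c_-)$ determine each other smoothly and locally. In one direction we use $x=|p'|^2$, $\psi=\sqrt p$ and $\psi_x=\bar\psi p'$ at $\sigma=0$. In the other we use the simple zero of $\sigma(x)$.

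Put $F=\mathrm{Ai}^2+\mathrm{Bi}^2$, and let primes on $F$ denote $d/dx$. The circular binary has $c_-=0$ and $|c_+|^2=\pi/2$. It reaches $\sigma=0$ at the root $x_0$ of $F''=4xF$, with terminal amplitude

$$\rho(0)=N_0=\tfrac\pi2F(x_0)\approx1.158,\qquad x_0\approx0.441. \tag{18}$$

### 4.3 The largest terminal amplitude

The function $F$ satisfies (Olver et al. 2010, §9.11)

$$F'''=4xF'+2F,\qquad F(x)=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{xt-t^3/12}dt. \tag{19}$$

So all its derivatives are positive, and $F''^2\le F'F'''$ by the Cauchy-Schwarz inequality. For $x\ge0$ define

$$D(x)=\tfrac12F''-\sqrt xF'=(\mathrm{Ai}'-\sqrt x\,\mathrm{Ai})^2+(\mathrm{Bi}'-\sqrt x\,\mathrm{Bi})^2,\qquad N_*=\frac1{\pi\min D}. \tag{20}$$

The function $D$ is positive and tends to infinity. The Maclaurin series of $F$ gives $\min D\approx0.1535$ at $x_*\approx0.63$, so $N_*\approx2.074$.

Consider an incoming solution of (15) of any orientation. Assume that $q=\chi/|\sigma|$ is bounded and that ρ stays away from zero as $\sigma\to0$. We show that

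$$\rho(0)\le N_*. \tag{21}$$

Put $h=|\sigma|/\rho$, $\kappa=6q^2$, $y=\rho'$ and $x=|\mathbf p'|^2-h/2-\kappa$. Define

$$W=\rho\left[\tfrac12F''(x)-yF'(x)+\tfrac12hF(x)\right],$$

which is continuous through collisions. Equation (15) gives $x'=1/(2\rho)-2\kappa/|\sigma|$ and $(\rho y)'=x+h/4+2\kappa$. With (19), this yields

$$W'=-\frac\kappa h\left(F'''+3hF'-2yF''\right). \tag{22}$$

Three observations determine the sign of (22). For them we use $\vartheta=-\ln|\sigma|$, in which

$$q_{\vartheta\vartheta}-q_\vartheta=(6-h^3/4)\,q,\qquad \chi'=q_\vartheta-q.$$

**(a) We always have $\kappa<3/4$.** Initially $q\to0$. If $|q|$ exceeded $24^{-1/3}$, it would do so at an instant with $qq_\vartheta>0$. Since $h\le1/|q|$, the coefficient $6-h^3/4$ would remain positive, and $q$ would be unbounded. Hence $\kappa\le6\cdot24^{-2/3}<3/4$.

**(b) If $h\le2$ from some instant on, then $\chi\chi'\le0$ and $\chi'^2\ge\kappa$ from that instant on.** The quantity $Z=q_\vartheta+3q/2$ satisfies $Z_\vartheta=5Z/2+(9-h^3)q/4$. If $qZ>0$, this inequality persists and $q$ becomes unbounded. Thus $q(\chi'+5q/2)\le0$, which gives both claims. It also shows that $q$ decays exponentially in ϑ. Then $\chi'$ converges, and its limit is zero because $q$ is bounded.

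**(c) If $y>0$, then $y^2\le x+3h/2$.** When $\kappa\le h$, this follows from $y^2\le|\mathbf p'|^2$. Otherwise $h<3/4$ by (a). Mark this instant by the subscript 0. Equation (15) gives $\rho''\ge-|\sigma|/(4\rho^2)$. As long as $\rho\ge\rho_0/2$, two integrations give $\rho\ge\rho_0(1-h_0^3/3)>0.85\rho_0$. So this bound persists, $h<1$ afterward, and (b) applies. Therefore $y^2\le\xi'^2+\eta'^2\le x+h/2$.

The bracket in (22) is positive when $y\le0$. When $y>0$, (c) and (19) bound it below by

$$F'''-2xF'+2y^2F'-2yF''\ \ge\ \tfrac12F'''+2y^2F'-2yF''\ \ge\ 0.$$

Hence $W$ is nonincreasing.

As $\sigma\to-\infty$, we have $x\sim-\sigma^2/(4\bar a)$, while ρ and $\rho y$ are bounded. By (19), $W\to\sqrt{\bar a}/\pi=1/\pi$. As $\sigma\to0$, we have $h\to0$, so (b) gives $\kappa,\chi'\to0$. The transverse acceleration is bounded, so $\mathbf p$ and $\mathbf p'$ converge. In the limit $|y|\le\sqrt x$, and therefore $\rho(0)D(x)\le W\le1/\pi$. This proves (21).

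For a face-on binary $W$ is constant. The terminal data $p(0)=iN$ and $p'(0)=i\sqrt{x_*}$ thus give $\sqrt{\bar a}=N/N_*$, so (21) is attained.

## 5 The limit of capture

### 5.1 Capture and escape scenarios

We construct encounters that start close to a given face-on solution. Let the parameters $N>0$, $v$, λ and $\mathbf b=b_1\mathbf i_1+b_2\mathbf i_2$ range over a compact set. Constants in this subsection may depend on that set. At $\sigma_*=\lambda k^2$, prescribe

$$\mathbf w=w_1\mathbf i_1+\frac{2v}k\mathbf i_2+\frac{2N}{k^2}\mathbf i_3,\qquad \mathbf r=-\frac{k^4}{8N}\mathbf w+\frac{k^4}{4N^2}\mathbf b. \tag{23}$$

The linear equation $I=0$ fixes $w_1=O(1)$. At this instant $z=-k^2/4$, $\tau=O(k^5)$ and $\xi=O(k^2)$. Up to errors $O(k^2)$, we also have $\xi'=v$, $P=N$ and $Q=-\frac12-2N\lambda$.

**1) Motion before the deflection.** Put $\zeta=k^2+\sigma_*-\sigma$ on $[-\sigma_1,\sigma_*]$, where $\sigma_1>0$ is small and fixed. Then $|\sigma|\lesssim\zeta$ and $s\lesssim k+\zeta$. We integrate backward as long as

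$$|z|\ge\zeta/c_1,\qquad |\xi|\le c_1\zeta,\qquad \bar I=\sup|I|\le1,$$

where $c_1$ is a large fixed constant. Equations (5) and (6) give

$$|P'|+|\xi''|\lesssim k+\frac{(k+\zeta)^4}{\zeta^2},\qquad |Q'|\lesssim\frac{(k+\zeta)^2}\zeta,\qquad |\tau|\lesssim k\zeta^2+\bar I(k+\zeta)^4\zeta.$$

Thus $P$, $Q$ and $\xi'$ change by $O(k+\zeta^2)$, and $z'=P-Q\sigma\ge N/2$. Integration of $I'$ gives $\bar I\lesssim k\ln(1/k)+\bar I(k^2+\sigma_1^3)$, so $\bar I\lesssim k\ln(1/k)$. The assumed bounds therefore hold on the whole interval.

Every limit of these solutions as $k\to0$ is face-on, with

$$p(0)=iN,\qquad p'(0)=v+i\left(\tfrac14+N\lambda\right).$$

These data determine the limit uniquely. By Section 2, the incoming elements $\bar a$, $\mathbf e$ and $\boldsymbol\ell$ are continuous in the parameters and converge uniformly to those of this face-on solution.

**2) The deflection.** State (23) lies in a fast passage, with $u=2Nk^{-2}(1+O(k^2))$, $\ell=O(k^2)$ and $\mathbf e=\mathbf i_3+\mathbf b+O(k)$. The least separation occurs a time $O(k^4)$ later.

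As long as $\ell=O(k^2)$, (10) shows that the direction of $\mathbf r$ turns by $O(k)$ while $r\ge k^3$. Hence $\hat{\mathbf R}\cdot\mathbf r=O(k^3)$ up to the least separation. By (7), $|\dot{\boldsymbol\ell}|\lesssim rk^{-3}$, so $\boldsymbol\ell$ changes by only $O(k^3)$ and the assumption persists. Since $rw=O(1)$, $\mathbf e$ changes by $O(k)$.

By Section 4.1, $I$ jumps by $-2u\mathbf V\cdot\mathbf e/e^2+O(\beta)$. For fixed $b_1\ne0$ this is of order $k^{-3}$, so (11) rules out any return to $\mathcal B$. The binary is disrupted, with

$$I_\infty=-2\sqrt2\,N\beta^{3/2}\frac{b_1}{1+b_1^2+b_2^2}+O(\beta). \tag{24}$$

Asteroid $A$ loses energy when it passes ahead of $B$ ($b_1>0$) and gains energy when it passes behind. The largest loss, $\sqrt2N\beta^{3/2}$, occurs at $\mathbf b=\mathbf i_1$.

**3) Choice of the incoming binary.** Fix $\mathbf b$. First take $v=0$ and $\frac14+N\lambda=\sqrt{x_*}$. The limiting semi-major axis is $(N/N_*)^2$. By the intermediate value theorem, $\bar a=1$ holds exactly for some $N=N_*+o(1)$.

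To obtain a circular binary, vary $(N,v,\lambda)$ near the solution (18). By (17), $(\bar a,\mathbf e,\arg c_+)$ are local coordinates on face-on solutions there. The kernel of the differential of $(\bar a,\mathbf e)$ is the rotation of the plane, which is transverse to the slice $\arg p(0)=\pi/2$. So the limiting map $(N,v,\lambda)\mapsto(\bar a,\mathbf e)$ is a local diffeomorphism.

For small $k$, project $\mathbf e$ on the face-on plane. Uniform convergence and the Brouwer degree give parameters, with $N=N_0+o(1)$, for which $\bar a=1$ and this projection vanishes. The vector $\mathbf e$ is perpendicular to $\boldsymbol\ell$, and $\boldsymbol\ell$ is nearly normal to the plane. Hence $\mathbf e=0$ exactly.

### 5.2 Upper limit of the energy exchange

Consider any incoming binary and a fast passage entered at $\sigma_n$. Let σ be an earlier time on an arc $[\sigma_a,\sigma_b]$, and suppose that all passages between σ and $\sigma_n$ are fast.

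At each fast exit, (6) gives $j\le J+O(s)$. By (9), (12) and $\Delta\ge\alpha S$, each further passage and the arc after it raise $J$ by at most $O(\Lambda_n^2\Delta)$. The lengths Δ sum to at most $\sigma_n-\sigma$. Therefore

$$J_n\le j(\sigma)+O\big(s_b\ln(2S/s_b)+\Lambda_n^2(s_b+\sigma_n-\sigma)\big). \tag{25}$$

Let $\sigma_s\ge-\sigma_e$ be the exit from the last earlier slow passage. There $j=O(s)$, so (25) gives

$$J_n\lesssim\Lambda_n^2(\sigma_n-\sigma_s)\lesssim\Lambda_n^2(1+s_n). \tag{26}$$

From the exit of the fast passage until any later return,

$$|I|\le uV+O(\beta)=4J_n/s_n^3+O(\beta). \tag{27}$$

After a slow passage, $|I|=O(\beta)$. Since $4k^{-3}=\sqrt2\beta^{3/2}$, it remains to show that $J_n(k/s_n)^3\le N_*+o(1)$, uniformly over all binaries.

Suppose instead that $J_n\ge(N_*+\gamma)(s_n/k)^3$, with $\gamma>0$, for a sequence of binaries with $k\to0$. Since $\Lambda_n\le s_n/k$, (26) forces $s_n=O(k)$ and $\Lambda_n=O(1)$. It then forces $\sigma_s<-\sigma_2$ for some fixed $\sigma_2>0$. By (8), a subsequence converges on compact subsets of $\sigma<0$ to an incoming solution of (15).

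On arcs, $j$ tends to $|P|$, where $P=\eta-\sigma\eta'$ in the limit. At limit points of arcs in $[-\sigma_2,0)$, (25) gives

$$|P(\sigma)|\ge N_*+\gamma-O\big(|\sigma|\ln(1/|\sigma|)\big). \tag{28}$$

We reduce $\sigma_2$ so that $\sigma_2<\alpha$ and the right side of (28) exceeds 1.

No complete arc can stay in a compact part of $[-\sigma_2,0)$. Its limit would satisfy $(\eta/\sigma)'=-P/\sigma^2$, so $\eta/\sigma$ would change by at least $\Delta/|\sigma_a\sigma_b|\ge\alpha/\sigma_2>1$. This is impossible, because $|\eta/\sigma|\le1/2$ at both ends. Fast passages last only $O(s/\nu_0)$. Along a further subsequence, a single arc therefore begins before a fixed negative time and ends at $\sigma_b\to0$, with $\sigma_b\le\sigma_n$.

On this arc $\Lambda_b=O(1)$, and (11) gives $|I|\lesssim s^{-2}$ and $|\xi|\lesssim\ln(1/k)$. Integrating $\tau'$ backward from $\sigma_b$ gives $|\tau|\lesssim|\sigma|^3+o(1)$. Thus $|q|=2|\tau|/|\sigma|^3$ is bounded on the limiting solution.

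In addition $|P'|\le1$ near $\sigma=0$, so $P(0)$ exists, and $|P(0)|\ge N_*+\gamma$ by (28). Integration of $(\eta/\sigma)'=-P/\sigma^2$ gives $\eta\to P(0)$. This contradicts (21).

Combining this with Section 5.1, we obtain the main result.

**Theorem 2.** *As β → ∞, the supremum over all disrupted incoming binaries is*

$$\sup|I_\infty|=(K+o(1))\,\beta^{3/2},\qquad K=\frac{\sqrt2}{\pi\,\min_{x\ge0}D(x)}\approx2.93. \tag{29}$$

*The same upper bound holds for $|I|$ at every instant outside $\mathcal B$. The supremum over circular binaries is at least $(K_0-o(1))\beta^{3/2}$, where $K_0=\sqrt2N_0\approx1.638$. Both signs of the exchange occur.*

### 5.3 Capture region

We return to the four-body equations (2), and put $\Gamma=(C_0-C_1)/E_0$. The motion starts when the centre of mass enters a fixed sphere $R=R_0\ge1$ on a conic with perigee $r_p$. The relative state there is that of an incoming binary. When the centre of mass leaves this sphere, $A$ is counted as captured if $r>R$ and $C_A<C_1$.

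Keep β, Γ, $R_0$ and $M_A/M_B$ fixed, and let $M_b/M_P$ and $r_t/r_H$ tend to zero. The conic tends to the parabola, and the sphere lies deep inside the planet's lobe. The initial states are relatively compact, so (4) holds uniformly for the binaries that are outside $\mathcal B$ at the exit. The condition $C_A<C_1$ becomes $\Gamma+I+o(1)<0$. Theorem 2 now gives the boundary of the capture region.

**Theorem 3.** *For every $\gamma>0$ there is a $\beta_0$ such that the following holds for each $\beta>\beta_0$ and each Γ, once $M_b/M_P$ and $r_t/r_H$ are small enough.*

- *If $\Gamma>(K+\gamma)\beta^{3/2}$, no binary leads to capture.*
- *If $\Gamma<(K-\gamma)\beta^{3/2}$, capture occurs on a nonempty open set of initial states.*
- *If $\Gamma<(K_0-\gamma)\beta^{3/2}$, this set includes circular binaries.*

In physical units, the boundary is asymptotically

$$C_0-C_1=K\,GM_B\left(\frac{M_P}{M_b}\right)^{5/6}\frac{a^{1/2}}{r_p^{3/2}}. \tag{30}$$

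**1) Influence of $r_p$.** When the solar terms are negligible, $C_0-C_1\approx v_\infty^2/2$. The largest approach speed is then $(2KE_0)^{1/2}\beta^{3/4}$. Expression (1) gives a factor $\beta^{1/4}$, and a bounded exchange gives no growth.

**2) Influence of $a$.** At fixed perigee, (30) increases as $a^{1/2}$. Wider binaries can therefore supply a satellite at higher approach energies. Both (1) and the scale $E_0$ suggest the opposite trend.

**3) Influence of the impact vector.** For the encounters of Section 5.1 with $\Gamma>0$, put $g=\sqrt2N\beta^{3/2}/\Gamma$. By (24), the capture region at leading order is the disc

$$(b_1-g)^2+b_2^2<g^2-1,$$

which shrinks to a point as $g$ decreases to 1.

## 6 Conclusions

The energy exchange in a binary-planet encounter has been studied for spatial binaries of any eccentricity and mass ratio. Three conclusions are proved. (1) The exchange is given by the last mutual deflection, with no fitted parameter and a uniform error O(β). (2) Its maximum is asymptotic to $K\beta^{3/2}$, with $K\approx2.93$ given by Airy functions, and circular binaries reach the same order. (3) The same constant fixes the asymptotic boundary of the capture region in the four-body problem.

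These results concern the strongest encounters, and they do not conflict with the earlier coplanar results or orientation averages. The constant in the error term has not been evaluated, so we do not claim better numerical accuracy than (1) near β = 1. The limit of small binary mass is taken before the limit of large β. As in the criterion of Gong and Li, later encounters with $B$ are not followed.

The optimal deflection requires a least separation of about $(\sqrt2-1)a/(N\beta)^2$. It is therefore available only to binaries that are wide compared with the sizes of their members, and a grid of initial conditions can easily miss it. The probability of such encounters, and the exact constant for circular binaries between $K_0$ and $K$, are not determined here.
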